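# Nondestructive cooling of an atomic quantum register via state-insensitive Rydberg kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a pulsed protocol that exchanges the motional states of a data atom and a cold auxiliary atom while leaving the data qubit intact. Earlier Rydberg phonon-swaps rely on the curvature of the interaction potential, and their qubit error is set by the long time the data atom spends in the Rydberg state. We use the gradient of the potential instead. Trains of short hyperbolic-secant pulses convert it into harmonic kicks that are exactly independent of the qubit, even if the two qubit states interact with different strengths. The kicks swap up to $n$ phonons with error $\varepsilon$ in $7/4$ trap periods. The time spent in the Rydberg state is $O(\sqrt{n+\log(1/\varepsilon)}/F\ell)$, where $F$ is the Rydberg force and $\ell$ the oscillator length. We prove that any protocol driven by this force needs at least $\sqrt n/(5F\ell)$. For the Rb parameters of the original proposal, and with a smaller Rabi frequency, the decay error of the qubit falls from $4.6\times10^{-2}$ to about $10^{-3}$.

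---

*Introduction.—*Arrays of individually trapped neutral atoms now run circuits deep enough for motional heating to limit their performance [1]. Standard laser cooling relies on optical pumping and therefore erases the qubits. Cooling an atom while it still carries quantum information calls for other methods.

Proposed methods use a superfluid [2], a cavity [3], or the nuclear spin of alkaline-earth atoms [4]. Cooling by Rydberg gates has recently been demonstrated, but it leaves the data atom in a fixed internal state [5]. One can also avoid cooling the data atom by teleporting its qubit onto a fresh atom [6].

Our starting point is the phonon-swap of Belyansky *et al.* [7], which Young *et al.* extended to polar molecules [8]. There, a data atom and a cold auxiliary atom are weakly dressed with Rydberg states whose interaction is nearly independent of the qubit, with deviations of 0.3–2.7% in the examples given. The curvature of the dressed potential exchanges phonons at a rate $G$ much smaller than the trap frequency $\omega$.

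Even with perfectly state-insensitive interactions, the qubit is lost if the data atom decays. This happens with probability $\Gamma T$, where $\Gamma$ is the Rydberg decay rate and $T$ is the time-integrated Rydberg population of the data atom. We call $T$ the *exposure*. Consider atoms of mass $M$ at a distance $r_0$ with interaction $V(r)=C_6/r^6$, and define $F=|V'(r_0)|$ and $\ell=\sqrt{2/M\omega}$ ($\hbar=1$). With a Rydberg fraction $f$ and a blockade radius $R_c$, the coupling derived in Ref. [7] gives

$$
T_{\rm dress}=\frac{\pi f}{2G}=\frac{2\pi r_0}{\ell}\,\frac{[1+(R_c/r_0)^6]^2}{f}\,\frac{1}{F\ell}.\tag{1}
$$

For the example of Ref. [7], $T_{\rm dress}\approx1.7\times10^4/F\ell\approx10.6\,\mu$s, and $\Gamma T_{\rm dress}\approx4.6\%$.

In this paper, we replace the large prefactor in Eq. (1) by one of order $\sqrt n$ for $n$ phonons, and we show that this scaling is optimal. The protocol needs no weak dressing, no rotating-wave approximation for the phonons, and no state-insensitive $C_6$.

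Several of its ingredients are known. Fast motional exchange has been studied for ions and coupled oscillators [9]. Pulsed Rydberg excitation has been proposed for squeezing atomic motion, again through the curvature of the potential [10]. Lower bounds on Rydberg exposure are known for entanglement generation [11]. Our contributions are the synthesis of a state-insensitive harmonic kick from the force, and matching upper and lower bounds for cooling.

We consider two separately addressed atoms of equal mass in identical, static harmonic traps, separated along the axis to be cooled. The other axes are treated in turn by repositioning the auxiliary atom. We work in the limit $\omega/F\ell\to0$, where the atoms are frozen during the pulses, and $\ell/r_0\to0$, where $V$ is linear across the wave packet. Corrections to both limits are discussed in the Supplemental Material (SM).

*Phonon-swap with three kicks.—*Let $\hat d$ and $\hat a$ annihilate phonons of the data and auxiliary atoms. The relative mode $(\hat d-\hat a)/\sqrt2=(\hat q+i\hat p)/\sqrt2$ determines the distance, $r=r_0+\ell\hat q$. Swapping the two motional states amounts to $(\hat q,\hat p)\to-(\hat q,\hat p)$ with the center of mass untouched.

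Suppose for now that we can apply the kick $\hat K=e^{-i\hat q^2}$, which maps $\hat p\to\hat p-2\hat q$. Such kicks, combined with the free evolution $\hat R_\theta=e^{-i\theta(\hat d^\dagger\hat d+\hat a^\dagger\hat a)}$, generate linear phase-space maps [12]. We use

$$
(q,p)\xrightarrow{K}(q,p-2q)\xrightarrow{R_{\pi/4}}\frac{(p-q,\,p-3q)}{\sqrt2}\xrightarrow{K^2}\frac{(p-q,\,q-3p)}{\sqrt2}\xrightarrow{R_{\pi/4}}(-p,\,q-2p)\xrightarrow{K}(-p,q).\tag{2}
$$

Free evolution alone would give $(p,-q)$. Hence, up to a global phase,

$$
\hat K\hat R_{\pi/4}\hat K^2\hat R_{\pi/4}\hat K={\rm SWAP}\,\hat R_{\pi/2}.\tag{3}
$$

At every kick in Eq. (2), the position is a normalized quadrature of the initial state. The wave packet is therefore never stretched when a kick acts on it.

*State-insensitive Rydberg kicks.—*To produce a kick, we excite the auxiliary atom to a Rydberg state, drive the data atom, and de-excite the auxiliary atom, as in the blockade gate [13]. The Rydberg level of the data atom is then shifted by $V(r)$, so its transition frequency encodes the distance.

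We drive this transition with detuning $\Delta$ and Rabi frequency $\Omega(t)=2\gamma\,{\rm sech}(\gamma t)$. This is the $2\pi$ pulse of self-induced transparency [14], which has also been used for optical spin rotations [15]. It returns the atom to its ground state for *every* value of $V$. With $z=\Delta+i\gamma$, the phase factor it imprints and its exposure are (SM, Sec. I)

$$
B(V)=\frac{V-z^*}{V-z},\qquad T_z(V)=\frac{2\gamma}{|V-z|^2}.\tag{4}
$$

Now let each qubit state $|g_\pm\rangle$ be coupled by its own laser tone to a Rydberg state $|r_\pm\rangle$. We assume that each $|r_\pm\rangle$ forms an isolated pair state with the auxiliary atom, of energy $\kappa_\pm V(r)$. We take $V$ to be the weaker of the two repulsive interactions, so that $\kappa_\pm\ge1$.

The factor $B$ is unchanged when $V$ and $z$ are rescaled together. Driving $|g_\pm\rangle$ with the parameters $\kappa_\pm z$ therefore implements

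$$
\mathbb 1_{\rm qubit}\otimes B(V(\hat r)).\tag{5}
$$

This is exact for any ratio $\kappa_+/\kappa_-$ and at any distance.

The simplest case is $\kappa_+=\kappa_-$. It is realized when $|r_\pm\rangle$ are the same stretched electronic state and differ only in the nuclear spin, which then acts as a spectator, as in Ref. [8]. In that case the Hamiltonian is independent of the qubit even if the atoms move during a pulse.

*Phonon-swap with pulse trains.—*It remains to make the phase quadratic in $q$. Write $V=V_0-F\ell q$, and apply a train of $m$ pulses with $z_j=V_0-F\ell q_j$. The train multiplies the motional wave function by

$$
S(q)=\prod_{j=1}^m\frac{q-q_j^*}{q-q_j}.\tag{6}
$$

Since $\gamma_j>0$, all poles $q_j$ must lie in the lower half-plane, which restricts the phases that one train can produce.

A motional echo, similar to parity-kick decoupling [16], lifts this restriction. Half a trap period maps $q\to-q$, so repeating the train gives

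$$
\hat S\hat R_\pi\hat S=\hat R_\pi\tilde K,\qquad \tilde K=\prod_{j=1}^m\frac{\hat q^2-q_j^{*2}}{\hat q^2-q_j^2}.\tag{7}
$$

The mean force has cancelled, together with all other odd terms. Moreover, each $q_j^2$ can be any nonreal number, because one of its two square roots lies in the lower half-plane.

We can thus make $\tilde K$ a diagonal Padé approximant of $e^{-iq^2}$, the function familiar from maximally flat delay lines [17]. Let $x_j$ be the zeros of

$$
P(x)=\sum_{k=0}^m\frac{(2m-k)!\,m!}{(2m)!\,k!\,(m-k)!}\,x^k,
$$

and choose

$$
q_j=-\sqrt{w_0-ix_j},\tag{8}
$$

with the principal square root and a real offset $w_0$. Up to a constant phase, $\tilde K=P(-is)/P(is)\approx e^{-is}$ with $s=\hat q^2-w_0$.

Inserting Eq. (7) into Eq. (3) gives the complete protocol,

$$
\hat U=(\hat S\hat R_\pi\hat S)\,\hat R_{\pi/4}\,(\hat S^2\hat R_\pi\hat S^2)\,\hat R_{\pi/4}\,(\hat S\hat R_\pi\hat S).\tag{9}
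$$

It consists of eight identical trains and lasts $7\pi/2\omega$.

Our main result is the following (SM, Sec. II). Given $n$ and $0<\varepsilon<1$, take $w_0=0$ and $m=4n+8\lceil\log_2(8/\varepsilon)\rceil$. Then $\hat U$ acts as the identity on the qubit. For every state $|\psi\rangle$ with at most $n$ phonons in the pair, and up to a fixed global phase,

$$
\big\|(\hat U-{\rm SWAP}\,\hat R_{7\pi/2})|\psi\rangle\big\|\le\varepsilon,\qquad T\le\frac{60\sqrt m}{F\ell}.\tag{10}
$$

The state may be entangled with other systems. The peak Rabi frequency is $O(\sqrt m\,F\ell)$.

At fixed $\varepsilon$, the exposure is smaller than Eq. (1) by a factor of order $f\sqrt n\,\ell/r_0$. This is the product of the two parameters that the dressing scheme requires to be small.

*Lower bound on the exposure.—*Consider any protocol in which the only forces on the data atom are its static trap and a Rydberg force of magnitude at most $F$. The protocol may use any number of auxiliary atoms, which may be moved, measured, or continuously cooled. It may also drive the internal states arbitrarily, with photon recoil neglected.

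If the protocol takes the data atom from the Fock state $|n\rangle$, $n\ge1$, to the motional ground state with probability at least 99%, then (SM, Sec. III)

$$
T\ge\frac{\sqrt n}{5F\ell}.\tag{11}
$$

The reason is that a momentum of order $\sqrt n/\ell$ must be removed, and the force acts only while the atom is excited. Equation (10) with $\varepsilon=0.1$ accomplishes the same task. The optimal exposure therefore scales as $\sqrt n/F\ell$. We have not optimized the constants in either bound.

*Phonon-swap for a 1D chain.—*To cool a register, we give each data atom its own auxiliary atom. Suppose that atoms of the simultaneously driven pairs $i$ and $j$ stay at least $L|i-j|$ apart, and let $\tau$ be the total duration of the pulses. The other pairs then change the final state of any one pair by a trace distance of at most

$$
9\,C_6^{\max}\tau/L^6,\tag{12}
$$

independently of the length of the chain (SM, Sec. IV). Here $C_6^{\max}$ is the largest van der Waals coefficient involved. Undriven atoms do not interact, so a dense chain can be cooled one sublattice at a time.

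*Phonon-swap with $60S$ states.—*In practice, far fewer pulses are needed than Eq. (10) prescribes. We take the Rb parameters of Ref. [7]: $60S_{1/2}$ states, $C_6/2\pi=138.5\,{\rm GHz}\,\mu{\rm m}^6$, $\Gamma/2\pi=0.69$ kHz, and $\omega/2\pi=15$ kHz, so that $\ell=124.5$ nm.

We choose $r_0=3.5\,\mu$m, $m=5$, $w_0=5$, and $\kappa_\pm=1$. To account for the nonlinearity of $V$, we set $z_j=C_6/(r_0+\ell q_j)^6$ (SM, Sec. IV). The resulting pulses are listed in Table I.

| $-q_j$ | $\Delta_j/2\pi$ (MHz) | $\gamma_j/2\pi$ (MHz) | $T_{z_j}(V_0)$ (ns) |
|---|---|---|---|
| $1.220+1.905i$ | 88.3 | 39.9 | 7.2 |
| $2.048+1.637i$ | 109.0 | 43.1 | 4.6 |
| $2.631+1.386i$ | 127.6 | 43.1 | 3.0 |
| $3.106+1.079i$ | 146.2 | 38.7 | 1.9 |
| $3.546+0.656i$ | 166.6 | 26.9 | 0.9 |

TABLE I. The five pulses of one train. Here $V_0/2\pi=75.3$ MHz and $F\ell/2\pi=16.1$ MHz.

The eight trains give an exposure of $0.14$–$0.15\,\mu$s for $|q|\le2$. For any motional state, it is at most $16\sum_j\gamma_j^{-1}<0.35\,\mu$s. Decay of the auxiliary atom can harm the qubit only if it interrupts a pulse, and it adds about $3\times10^{-4}$ to the error (SM, Sec. I). Table II compares the two protocols.

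| | Ref. [7] | This work |
|---|---|---|
| Peak Rabi frequency$/2\pi$ | 100 MHz | 86 MHz |
| Swap time | 169 μs | 117 μs |
| Exposure of the data atom | 10.6 μs | 0.15 μs |
| Exposure of the auxiliary atom | 10.6 μs | 3.4 μs |
| Qubit error from decay | $4.6\times10^{-2}$ | $\approx1\times10^{-3}$ |

TABLE II. Comparison for the same atoms, Rydberg level, and trap frequency. The entries for Ref. [7] follow from its values $G/2\pi=1.48$ kHz and $f=1/16$.

For a thermal data atom with $\bar n=1$ and a ground-state auxiliary atom, this design raises the ground-state population from 50% to at least 98.9% in the ideal model (SM, Sec. V). We estimate that motion during the trains, transverse motion, and auxiliary decay together lower this figure by several percent. The estimated qubit error from motion remains below that from decay. These corrections are first-order estimates, not bounds.

*Summary and outlook.—*We have constructed a phonon-swap that is exactly insensitive to the qubit and whose Rydberg exposure has the optimal scaling with the force and the phonon number. For the benchmark parameters of Ref. [7], it lowers the exposure of the data atom about seventyfold.

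The protocol requires separate addressing and accurately shaped pulses. Unlike the second scheme of Ref. [7], it does not run concurrently with a spin simulation. We have not included laser noise, trap anharmonicity, or blackbody transitions. Our optimality statement concerns cooling by the Rydberg force, and does not cover methods based on photon recoil or on replacing the atom [4–6].

Modulating the trap to squeeze the motion could circumvent Eq. (11). Since Eq. (7) allows arbitrary nonreal poles in $q^2$, the same trains could also implement non-Gaussian gates between the motional modes of two atoms.

---

# Supplemental Material

Section I solves the dynamics of a single pulse, including truncation and decay. Section II proves the error and exposure bounds in Eq. (10), and Sec. III proves the lower bound in Eq. (11). Section IV treats corrections to the ideal model. Section V derives the swap error for the Rb example.

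## I. Hyperbolic-secant pulses

In this section, we derive Eq. (4). At fixed positions and with $u=V-\Delta$, the amplitudes of the data atom obey

$$
i\dot\psi_g=\gamma\,{\rm sech}(\gamma t)\,\psi_r,\qquad i\dot\psi_r=u\psi_r+\gamma\,{\rm sech}(\gamma t)\,\psi_g.\tag{S1}
$$

The optical phase, including its position dependence, has been absorbed into $\psi_r$. Substitution shows that the solution with $\psi_g(-\infty)=1$ is

$$
\psi_g=\frac{u+i\gamma\tanh\gamma t}{u-i\gamma},\qquad \psi_r=-\frac{\gamma\,{\rm sech}\,\gamma t}{u-i\gamma}.\tag{S2}
$$

Since $u-i\gamma=V-z$, we obtain $\psi_g(\infty)=B(V)$ and $\int|\psi_r|^2dt=T_z(V)$.

*Truncation.* At $\gamma t=\pm\Lambda$, the state (S2) differs in norm from its limit by at most $\sqrt{2(1-\tanh\Lambda)}\le2e^{-\Lambda}$. Cutting the pulse off at these times therefore costs at most $4e^{-\Lambda}$ in norm. The example uses $\Lambda=10$. Its 40 pulses then leave a Rydberg population of at most $(160e^{-10})^2\approx5\times10^{-5}$ per axis. They last $\tau=160\sum_j\gamma_j^{-1}=3.4\,\mu$s in total.

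*Decay of the data atom.* Equation (S2) remains valid under $u\to u-i\Gamma/2$. The probability of a decay during one pulse is thus

$$
1-|B|^2=\frac{2\gamma\Gamma}{u^2+(\gamma+\Gamma/2)^2}\le\Gamma T_z(V).\tag{S3}
$$

*Decay of the auxiliary atom.* Take $\kappa_\pm=1$, and suppose that the auxiliary atom decays to a noninteracting state at time $t$. The qubit is harmed only if the data atom is left excited. Later pulses still return it to the ground state, because Eq. (4) holds at $V=0$.

Let $\psi^0$ be the solution (S2) for $V=0$. The interrupted pulse leaves the data atom excited with probability

$$
|\psi_g^0\psi_r-\psi_r^0\psi_g|^2=|\psi_r(t)|^2\,V^2/|z|^2.\tag{S4}
$$

To first order in $\Gamma$, each pulse therefore contributes $\Gamma T_zV^2/|z|^2$. For Table I at $V=V_0$, the sum over all 40 pulses is $\Gamma\times63\,{\rm ns}\approx3\times10^{-4}$.

## II. Error and exposure of the pulse trains

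In this section, we prove Eq. (10). We use three standard properties of $P$:

1. The Padé property, $P(x)/P(-x)=e^x+O(x^{2m+1})$.
2. All zeros satisfy ${\rm Re}\,x_j<0$ [18].
3. For real $w$, the sum-of-squares formula for spherical Bessel functions [19] gives

$$
|P(iw)|^2=\left[\frac{m!}{(2m)!}\right]^2\sum_{k=0}^mc_kw^{2m-2k},\qquad c_k=\binom{2k}{k}\frac{(m+k)!}{(m-k)!}.\tag{S5}
$$

Property 2 gives ${\rm Im}\,q_j^2>0$. Hence ${\rm Im}\,q_j<0$ in Eq. (8), as required.

We also need Dočev's bound [20], $|x_j|\ge m+1$, whose proof is short. The polynomial satisfies $xP''-(x+2m)P'+mP=0$. Its zeros are therefore simple and obey

$$
x_j+2m=2\sum_{k\ne j}\frac{1}{1-x_k/x_j}.
$$

For a zero of smallest modulus, each term of the sum has real part at most $1/2$. That zero thus has ${\rm Re}\,x_j\le-(m+1)$, which proves the bound.

The upper bound $|x_j|<2m+4/3$ [21] is used only to bound the peak Rabi frequency, $2F\ell\max_j|{\rm Im}\,q_j|$.

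*The phase function.* Write $P(iw)/P(-iw)=e^{i\theta(w)}$ with $\theta(0)=0$. For $w_0=0$, we have $\tilde K=e^{-i\theta(\hat q^2)}$ up to a constant phase.

The function $|P(iw)|^2[1-\theta'(w)]$ is a polynomial of degree $2m$ with the same leading coefficient as $|P(iw)|^2$. By property 1, it is $O(w^{2m})$ at the origin, so it consists of its leading term alone. Hence

$$
1-\theta'(w)=\Big[\sum_{k=0}^mc_kw^{-2k}\Big]^{-1}.\tag{S6}
$$

Keeping only the term $k=m$, and using $c_m=[(2m)!/m!]^2\ge m^{2m}$, gives

$$
|w-\theta(w)|\le\frac{|w|^{2m+1}}{(2m+1)c_m}\le\Big(\frac{|w|}{m}\Big)^{2m+1}.\tag{S7}
$$

Equation (S6) also shows that $\theta'\le1$. Moreover, $c_k\le[4m(m+1)]^k\le(2m+1)^{2k}$. Summing the geometric series gives $\theta'(w)\le(2m+1)^2/w^2$ for $w>2m+1$. Together, these two bounds imply

$$
|q|\,\theta'(q^2)\le\sqrt{2m+1}\quad\text{for all real }q.\tag{S8}
$$

*Swap error.* For any integer $0\le\nu\le2m+1$,

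$$
|e^{-i\theta(w)}-e^{-iw}|\le2(|w|/m)^\nu.\tag{S9}
$$

This follows from Eq. (S7) for $|w|\le m$, and it is trivial otherwise.

The operator $\hat R_\pi$ commutes with even functions of $\hat q$. Equation (9) therefore equals $\hat R_{3\pi}\tilde K\hat R_{\pi/4}\tilde K^2\hat R_{\pi/4}\tilde K$. We replace the four factors $\tilde K$ by $\hat K$ one at a time, starting with the earliest. Each difference then acts on a state that has evolved ideally.

By Eq. (2), the position in these four states is distributed as the quadrature $\hat Q=\hat q$, $(\hat p-\hat q)/\sqrt2$, $(\hat p-\hat q)/\sqrt2$, or $-\hat p$ of the initial state.

The relative mode of $|\psi\rangle$ holds at most $n$ phonons. On states with at most $k$ phonons, a normalized quadrature has norm at most $\sqrt{2(k+1)}$ and adds at most one phonon. Thus $\|\hat Q^{2\nu}|\psi\rangle\|\le[2(n+2\nu)]^\nu$, and the total error is at most

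$$
8\left[\frac{2(n+2\nu)}{m}\right]^\nu.\tag{S10}
$$

For $\nu=\lceil\log_2(8/\varepsilon)\rceil$ and $m=4n+8\nu$, this equals $8\cdot2^{-\nu}\le\varepsilon$.

*Exposure.* The pulses do not change the position distribution, and $\hat R_\pi$ reflects it. By Eq. (4), each factor $\tilde K$ therefore costs at most the expectation value of $D(\hat q)/F\ell$, where

$$
D(q)=\sum_j\left[\frac{2|{\rm Im}\,q_j|}{|q-q_j|^2}+\frac{2|{\rm Im}\,q_j|}{|q+q_j|^2}\right]=\sum_j\frac{4|{\rm Im}\,q_j|\,(q^2+|q_j|^2)}{|q^2-q_j^2|^2}.\tag{S11}
$$

A ratio $\kappa_\pm>1$ only reduces this cost. We compare Eq. (S11) with

$$
\theta'(q^2)=\sum_jL_j,\qquad L_j=\frac{2\,{\rm Im}\,q_j^2}{|q^2-q_j^2|^2}=\frac{4|{\rm Re}\,q_j||{\rm Im}\,q_j|}{|q^2-q_j^2|^2},\tag{S12}
$$

and distinguish two cases for each $j$.

(i) Suppose that $|q^2-q_j^2|^2\ge(q^2+|q_j|^2)^2/2$. The $j$th term of $D$ is then at most $8/|q_j|\le8/\sqrt{m+1}$.

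(ii) Otherwise, ${\rm Re}\,q_j^2>0$, so that $|{\rm Re}\,q_j|>|q_j|/\sqrt2$. We also have $(q^2-|q_j|^2)^2<(q^2+|q_j|^2)^2/2$, which rearranges to $q^2+|q_j|^2<2\sqrt2\,|q||q_j|$. The $j$th term equals $L_j(q^2+|q_j|^2)/|{\rm Re}\,q_j|$, and is therefore at most $4|q|L_j$.

Summing over $j$ and using Eq. (S8),

$$
D(q)\le8\sqrt m+4\sqrt{2m+1}<15\sqrt m.\tag{S13}
$$

The four factors $\tilde K$ give $T\le60\sqrt m/F\ell$ for every input state. This completes the proof of Eq. (10).

## III. Lower bound on the exposure

In this section, we prove Eq. (11). Let $\hat y=\ell(\hat d+\hat d^\dagger)/2$ be the position of the data atom, and let $\hat N$ project onto its Rydberg states. We assume

$$
\hat H=\omega\hat d^\dagger\hat d+\hat N\hat V(\hat y,t)\hat N+\hat H_{\rm rest}(t),\qquad\|\hat V(y,t)-\hat V(y',t)\|\le F|y-y'|.\tag{S14}
$$

The operators $\hat V(y,t)$ and $\hat H_{\rm rest}$ may act on everything except the mode $\hat d$. The same holds for any dissipation, measurement, or feedback. For a $1/r^6$ potential, $F$ is the largest force over the distances explored, which tends to $|V'(r_0)|$ as $\ell/r_0\to0$.

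Consider the unitary operator

$$
\hat O(t)=\exp[i\lambda(\hat de^{i\omega t}+\hat d^\dagger e^{-i\omega t})].
$$

Only the interaction term can change its expectation value. Since $\hat O$ commutes with $\hat N$ and displaces $\hat y$ by at most $\lambda\ell$,

$$
\Big|\frac{d}{dt}\langle\hat O\rangle\Big|=\big|\langle\hat N[\hat V,\hat O]\hat N\rangle\big|\le\lambda F\ell\,\langle\hat N\rangle.\tag{S15}
$$

Choose $\lambda^2=3/(2n+1)\le1$. In the state $|n\rangle$, the second and fourth moments of $\hat d+\hat d^\dagger$ are $2n+1$ and $6n^2+6n+3$. The inequality $\cos x\le1-x^2/2+x^4/24$ then gives

$$
{\rm Re}\langle\hat O\rangle_{\rm initial}\le-\frac12+\frac9{16}\Big[1+\frac1{(2n+1)^2}\Big]\le\frac18.\tag{S16}
$$

A final state with ground-state population at least 0.99 lies within trace distance 0.1 of $|0\rangle$. Hence ${\rm Re}\langle\hat O\rangle_{\rm final}\ge e^{-\lambda^2/2}-0.2>0.406$. Integrating Eq. (S15), we obtain

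$$
T\ge\frac{0.28}{F\ell}\sqrt{\frac{2n+1}{3}}\ge\frac{\sqrt n}{5F\ell}.\tag{S17}
$$

## IV. Corrections to the ideal model

In this section, we bound the effects of the nonlinearity of $V$ and of neighboring pairs. We then estimate, to first order, the effects of transverse motion and of motion during the pulses.

*Nonlinearity of the potential.* Let $r_j=r_0+\ell q_j$ and $z_j=C_6/r_j^6$. Up to a constant phase, the exact factor for one pulse is

$$
\frac{r^6-r_j^{*6}}{r^6-r_j^6}=\frac{q-q_j^*}{q-q_j}\,e^{-2i\,{\rm Im}\,g(r,r_j)},\qquad g(a,b)=\sum_{k=1}^5\ln(a-e^{i\pi k/3}b).\tag{S18}
$$

For $|a-r_0|,|b-r_0|\le r_0/6$,

$$
|\partial_a^2\partial_bg|\le\frac{2}{r_0^3}\sum_{k=1}^5\Big(|1-e^{i\pi k/3}|-\frac13\Big)^{-3}<\frac{16}{r_0^3}.
$$

Since $\partial_a^2g$ is real for real $a$ and $b$, it follows that $|{\rm Im}\,\partial_a^2g(a,r_j)|\le16\,|{\rm Im}\,r_j|/r_0^3$.

The echo removes the part of the extra phase that is odd in $q$. For $|q|,|q_j|\le r_0/6\ell$, the remaining nonconstant phase in $\tilde K$ is therefore at most

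$$
32\,(\ell/r_0)^3\,q^2\sum_j|{\rm Im}\,q_j|.\tag{S19}
$$

The nonlinearity thus enters only at third order in $\ell/r_0$. In the example, Eq. (S19) is below $0.01q^2$.

*Neighboring pairs.* Pair $i$ couples to pair $j$ through four interaction terms, each of norm at most $C_6^{\max}/(L|i-j|)^6$. Their sum over $j$ is at most $8\zeta(6)C_6^{\max}/L^6<9C_6^{\max}/L^6$.

Deleting these terms isolates pair $i$, which then has Rydberg population only during the pulses. By Duhamel's formula, the deletion changes the global state in norm by at most $9C_6^{\max}\tau/L^6$. This proves Eq. (12).

*Transverse motion (estimate).* A transverse relative displacement $\rho$ increases $r$ by approximately $\rho^2/2r_0$. By Eq. (4), the derivative of the imprinted phase with respect to $V$ equals the exposure in magnitude. The total extra phase is therefore about $FT\rho^2/2r_0$, which vanishes as $\ell/r_0\to0$ at fixed trap anisotropy.

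For ground-state transverse modes at $2\pi\times50$ kHz, this phase has a spread of 0.08 in the example. The corresponding swap infidelity is below 1%. The effect is larger when the transverse modes are hot or weakly confined. It does not affect Eq. (5).

*Motion during a train (estimate).* Let pulse $j$ imprint $e^{-i\phi_j(q)}$ at a time $t_j$, measured from the nominal time of the train. Expanding $\phi_j(\hat q+\omega t_j\hat p)$ to first order in $\omega$ and combining the exponentials gives the extra phase

$$
\frac\omega2\sum_jt_j\{\phi_j',\hat p\}-\frac\omega2\sum_{j<k}(t_k-t_j)\,\phi_j'\phi_k'.\tag{S20}
$$

At fixed $m$, this is proportional to $\omega/F\ell$.

In the example, the largest contribution comes from the two double trains. Each lasts $0.08/\omega$ and has $\sum_j|\phi_j'|\approx3.6\mp2q$. The second sum then varies by roughly $0.1q^2$, compared with the intended phase $2q^2$. This corresponds to a swap infidelity of a few percent unless the pulses are retuned.

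*Motion during a pulse (estimate).* Treating the motion classically adds a term $\dot u\,t\,|r\rangle\langle r|$ to Eq. (S1), with $|\dot u|=F\ell\omega|p|$. To first order, the amplitude left in the Rydberg state has modulus

$$
\Big|\dot u\int t\,e^{iut}\psi_g\psi_r\,dt\Big|=\frac{\pi|\dot u|\,{\rm sech}(\pi u/2\gamma)}{u^2+\gamma^2}.\tag{S21}
$$

Here we integrated by parts, using $\frac{d}{dt}(e^{iut}{\rm sech}\,\gamma t)=i(u+i\gamma\tanh\gamma t)\,e^{iut}{\rm sech}\,\gamma t$.

For Table I at $V=V_0$, these amplitudes sum to about $6\times10^{-4}|p|$ per train. For a typical $|p|\approx3$, the leaked population is about $2\times10^{-4}$ even if all 40 amplitudes add in phase.

## V. Swap error for the Rb example

In this section, we bound the swap error for $m=5$ and $w_0=5$ in the ideal model. The zeros of $P$ are $-7.293$, $-6.704\pm3.485i$, and $-4.649\pm7.142i$. Through Eq. (8), they give the $q_j$ in Table I.

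For a thermal data atom with $\bar n=1$ and a ground-state auxiliary atom, every normalized quadrature of the relative mode is Gaussian with unit variance. The phase error of one kick is $|s-\theta(s)|$, where $s=q^2-5\ge-5$.

For $|s|\le5$, the first inequality in Eq. (S7) bounds this error by 0.005. By Eq. (S6), $1-\theta'(s)$ increases with $|s|$. At $s=6,7,8,9,10$, it is below $0.023$, $0.065$, $0.142$, $0.243$, and $0.351$, respectively. The phase error is therefore below 0.235 for $s\le8$ and below 0.83 for $s\le10$.

The ranges $10<q^2\le13$, $13<q^2\le15$, and $q^2>15$ have probabilities below $1.26\times10^{-3}$, $2.1\times10^{-4}$, and $1.1\times10^{-4}$. After removing a constant phase, the mean-square error of one kick is thus

$$
\langle|\tilde K-\hat K|^2\rangle\le0.005^2+0.235^2(1.26\times10^{-3})+0.83^2(2.1\times10^{-4})+4(1.1\times10^{-4})<6.8\times10^{-4}.\tag{S22}
$$

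Applying the replacement argument of Sec. II to a purification of the thermal state gives $\varepsilon^2\le16\times6.8\times10^{-4}<0.011$. The data atom therefore ends in its motional ground state with probability at least 98.9%.
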